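\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{$(\tau,\rho)$}

\begin{document}

\title{A short derivation of the convex minorant of\\ Brownian motion, meander, and bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pitman and Ross described the convex minorant of a Brownian path of finite length in two ways, by a Poisson point process and by a Markovian recursion. We derive both from one splitting of the path, which is proved here from the strong Markov property. The Poisson intensity is forced by the fact that the faces add up to the endpoint of the path, so no fluctuation identity or random walk approximation is needed. The recursion then follows from a change of variables. That calculation does not involve Brownian motion, and it answers the question of Pitman and Ross of how to prove directly that the two descriptions are equivalent.
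\end{abstract}

\section{Introduction}

The \emph{convex minorant} of a continuous function on a compact interval is the largest convex function lying below it. Its \emph{faces} are its maximal linear pieces, and their endpoints are its \emph{vertices}. Each face has a \emph{slope} and a \emph{length}, the latter measured along the time axis. Such minorants have been studied for random walks \cite{ap}, for Brownian motion \cite{gro,op,p83,pr}, and for L\'evy processes \cite{gm,nag,pu}; see \cite{apru} for a survey.

This article gives a simpler proof of the main results of Pitman and Ross \cite{pr}, which we cite by the numbering of the arXiv version. Throughout, $\Gamma_1$ and $\Gamma_{1/2}$ are independent gamma variables of rate one and the indicated shapes. The first result is the point process description.

\begin{theorem}[{\cite[Theorem 1]{pr}}]\label{poisson}
Run a standard Brownian motion $B$ until an independent exponential time $T$ of rate one. Its convex minorant is piecewise linear, and the pairs (length, slope) of the faces are the points of a Poisson process on $(0,\infty)\times\IR$ whose intensity has density
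\[
\nu(x,s):=\frac{1}{\sqrt{2\pi x}}\exp\Big\{-\frac x2\,(2+s^2)\Big\}.
\]
\end{theorem}

The second result generates the faces one at a time.

\begin{definition}
Positive random variables $(\tau_n,\rho_n)_{n\ge0}$ follow the \tr\ recursion if
\[
\rho_{n+1}=U_n\rho_n,\qquad
\frac1{\tau_{n+1}}=\frac1{\tau_n}+\frac{Z_{n+1}^2}{\rho_{n+1}^2},\qquad n\ge0,
\]
where the $U_n$ are uniform on $(0,1)$, the $Z_n^2$ are squared standard normal variables, and these variables and the pair $(\tau_0,\rho_0)$ are all independent.
\end{definition}

Since $U_n$ and $Z_{n+1}^2$ can be recovered from the sequence, this is a property of its law.

\begin{theorem}[{\cite[Theorems 4 and 19]{pr}}]\label{sequential}
Fix $t>0$. Let $(X(v),0\le v\le t)$ be a Brownian meander, a $BES(3)$ process started at $0$, or a $BES(3)$ bridge from $0$ to some $r>0$, and let $C$ be its convex minorant. The times of the vertices of $C$ form a sequence $0=V_0<V_1<\cdots$ tending to $t$. Put $\tau_n=t-V_n$ and $\rho_0=X(t)$, and for $n\ge1$ let $\rho_n$ be the height of the point $(t,X(t))$ above the line containing the $n$th face. Then:
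\begin{enumerate}
\item The sequence $(\tau_n,\rho_n)_{n\ge0}$ determines $C$ and follows the \tr\ recursion. For the meander, $\rho_0\ed\sqrt{2t\Gamma_1}$.
\item Given $C$, the restrictions of $X-C$ to the intervals $[V_{n-1},V_n]$ are independent Brownian excursions. In particular, before time $t$ the path meets $C$ only at the vertices.
\end{enumerate}
\end{theorem}

If the $n$th face has length $L_n$ and slope $S_n$, and $S_0:=0$, then the definitions give
\begin{equation}\label{back}
\tau_n=\sum_{j>n}L_j,\qquad \rho_n=\sum_{j>n}(S_j-S_n)L_j,\qquad n\ge0.
\end{equation}
Taking differences,
\begin{equation}\label{forth}
L_n=\tau_{n-1}-\tau_n,\qquad S_n=S_{n-1}+\frac{\rho_{n-1}-\rho_n}{\tau_{n-1}},\qquad n\ge1.
\end{equation}
The third result says that these formulas carry each description into the other.

\begin{theorem}[{\cite[Theorem 6]{pr}}]\label{equiv}
Start the \tr\ recursion from
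\begin{equation}\label{start}
(\tau_0,\rho_0)\ed\big(\Gamma_{1/2},\sqrt{2\Gamma_{1/2}\Gamma_1}\,\big).
\end{equation}
Then the pairs $(L_n,S_n)_{n\ge1}$ given by \eqref{forth} are the points of a Poisson process of intensity $\nu$ on $(0,\infty)^2$, listed by increasing slope. Conversely, \eqref{back} turns such a list into a sequence which follows the \tr\ recursion and satisfies \eqref{start}.
\end{theorem}

The earlier proofs of Theorem \ref{poisson} are of two kinds. Those of the first kind \cite{pr,pu} split the path at a minimum to get independent increments in the slope, as was done on the half line in \cite{p83,nag}. They then take the intensity from the Pecherskii--Rogozin identity of fluctuation theory. Those of the second kind start from a path transformation for random walks \cite{ap}, pass to the limit to get a stick-breaking representation, and then randomize the time horizon. This is done in \cite{pu}, and more simply by Gonz\'alez C\'azares and Mijatovi\'c \cite{gm}; both papers treat much more general L\'evy processes. Theorem \ref{sequential} has a separate proof in \cite{pr}, by time inversion and Williams' decomposition of $BES(3)$ \cite{wil}. Theorem \ref{equiv} is deduced there by comparing the two descriptions through Denisov's decomposition \cite{den}, and a direct proof is posed as an open problem in \cite[Section 5]{pr} and \cite[Section 5]{apru}.

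We keep the splitting, with a proof, and dispense with the other tools. Once the faces are known to be Poisson, their intensity can be read from the law of their sum $(T,B(T))$. Greenwood and Pitman \cite{gp} identified the Wiener--Hopf factors by the same principle, after using excursion theory to show that the factors are infinitely divisible; here varying the slope supplies the Poisson structure. We then prove Theorem \ref{equiv} by one change of variables and deduce Theorem \ref{sequential} from it. Ouaki and Pitman \cite{op} found a related measure-preserving map for Brownian motion on the half line, which they derived from the two descriptions.

Section \ref{background} lists the standard facts we use and proves the splitting. Theorem \ref{poisson} is proved in Section \ref{ppp}, and Theorems \ref{equiv} and \ref{sequential} in Section \ref{seq}. Section \ref{cons} recovers a distributional identity for which \cite{pr} had no direct proof.

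\section{Background}\label{background}

\paragraph{Paths and minorants}
We identify a continuous path $\omega$ on $[u,u+t]$ with the element $(t,\omega(u+t\,\cdot))$ of $[0,\infty)\times C[0,1]$. Its convex minorant is continuous, depends continuously on $\omega$, and agrees with $\omega$ at every time not interior to a face. If the path is cut at a time where the two agree, the minorants of the pieces are the pieces of the minorant. Subtracting a linear function from the path subtracts it from the minorant.

\paragraph{Bridges, excursions and meanders}
Write $Q^t_{y,z}$ for the law of the $BES(3)$ bridge of length $t$ from $y$ to $z$. For $y,z>0$ it is the law of the Brownian bridge conditioned to stay nonnegative, and it is weakly continuous in $t>0$ and $y,z\ge0$; see \cite[Chapters XI and XII]{ry}. The Brownian excursion of length $t$ has law $Q^t_{0,0}$. Given their final value $r$, the $BES(3)$ process from $0$ and the meander on $[0,t]$ both have law $Q^t_{0,r}$, and the final value of the meander is distributed as $\sqrt{2t\Gamma_1}$ \cite{imh}. For $a\ge0$ put
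\[
g_a(t,r):=\frac{r}{\sqrt{\pi t^3}}\exp\Big\{-t-\frac{(r+at)^2}{2t}\Big\},\qquad t,r>0.
\]
Then $g_0(t,r)=(\pi t)^{-1/2}e^{-t}\cdot(r/t)e^{-r^2/(2t)}$ is the density of \eqref{start}.

\paragraph{Random measures}
We use the L\'evy--It\^o theorem for increasing processes in the following form; see \cite{kin} or \cite[Chapters 12 and 15]{kal}. Remark \ref{avoid} shows how to do without it.

\begin{proposition}\label{ito}
Let $\xi$ be a finite random measure on $\IR$ which gives independent masses to disjoint intervals, and suppose that $\xi\{a\}=0$ almost surely for each fixed $a$. Then the diffuse part of $\xi$ is nonrandom, and the pairs $(\xi\{s\},s)$, as $s$ runs over the atoms of $\xi$, form a Poisson process.
\end{proposition}

\paragraph{Splitting at the minimum}
With $B$ and $T$ as in Theorem \ref{poisson}, fix $a\in\IR$ and let $Y(v)=B(v)-av$. Almost surely $Y$ attains its minimum on $[0,T]$ at a single time $\sigma$. This is standard for $a=0$, and adding a drift preserves null sets on a finite interval. Let $Y^-$ and $Y^+$ be the pieces of $Y$ on $[0,\sigma]$ and $[\sigma,T]$, the second translated to start at height $0$. The following facts are classical \cite{den,gp,wil}. We prove them by the familiar approximation through first passage times, in which the meander appears as in \cite{dim}.

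\begin{proposition}\label{split}
The paths $Y^-$ and $Y^+$ are independent. If $a=0$, then $Y^+$ has law $\iint Q^t_{0,r}\,g_0(t,r)\,dt\,dr$.
\end{proposition}

\begin{proof}
For $\eps>0$ and $k\ge0$, let $H_k$ be the first time $Y$ hits $-k\eps$. Define $Y^\pm_\eps$ by cutting at the last $H_k\le T$ instead of at $\sigma$. The value of $Y$ at the cut is within $\eps$ of its minimum. So as $\eps\to0$ the cut tends to $\sigma$, and $Y_\eps^\pm\to Y^\pm$ almost surely.

Given $H_k\le T$, the translated path on $[H_k,T]$ is a copy of $Y|_{[0,T]}$ independent of $Y|_{[0,H_k]}$, by the strong Markov property and the lack of memory of $T$. The cut is at $H_k$ exactly when this copy stays above $-\eps$. Hence, with $A=\{\min_{[0,T]}Y>-\eps\}$ and $F_1,F_2$ bounded and measurable,
\begin{equation}\label{product}
\IE\big[F_1(Y_\eps^-)F_2(Y_\eps^+)\big]
=\Big(\sum_{k\ge0}\IE\big[F_1(Y|_{[0,H_k]});H_k\le T\big]\Big)\,
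\IE\big[F_2(Y|_{[0,T]});A\big].
\end{equation}
Thus $Y_\eps^-$ and $Y_\eps^+$ are independent, and so are their limits.

Formula \eqref{product} also shows that $Y_\eps^+$ has the law of $Y|_{[0,T]}$ given $A$. If $a=0$, then $\IP(A)=1-e^{-\sqrt2\eps}$, and by the reflection principle $\eps+Y_\eps^+$ has law
\[
\iint Q^t_{\eps,r}\;\frac{e^{-t}}{\sqrt{2\pi t}}\;
\frac{e^{-(r-\eps)^2/(2t)}-e^{-(r+\eps)^2/(2t)}}{1-e^{-\sqrt2\eps}}\,dt\,dr.
\]
The mixing density tends pointwise to the probability density $g_0$. Scheff\'e's lemma and the weak continuity of the bridges finish the proof.
\end{proof}

\section{Poisson point process description}\label{ppp}

This section needs only the independence in Proposition \ref{split}.

\begin{proof}[Proof of Theorem \ref{poisson}]
Let $C$ be the convex minorant of $B$ on $[0,T]$, and let $\xi$ be the image of Lebesgue measure on $(0,T)$ under the right derivative $C'$. An atom of $\xi$ of mass $x$ at $s$ is the same thing as a face of length $x$ and slope $s$. Since $C$ is convex and continuous, $C'$ is integrable, and
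\begin{equation}\label{total}
\xi(\IR)=T,\qquad \int s\,\xi(ds)=C(T)-C(0)=B(T).
\end{equation}

Fix $a$. The minorant $C(v)-av$ of $Y$ has its only minimum at $\sigma$, where it touches $Y$. So $C'<a$ before $\sigma$ and $C'>a$ after $\sigma$. Therefore $\xi\{a\}=0$, and the restrictions of $\xi$ to $(-\infty,a)$ and $(a,\infty)$ are functions of $Y^-$ and $Y^+$ respectively, hence independent. As $a$ is arbitrary, Proposition \ref{ito} applies, and the faces form a Poisson process with some intensity measure $\mu(dx,ds)$. The diffuse part of $\xi$ is nonrandom and has mass at most $T$. It vanishes because $T$ can be arbitrarily small, so $C$ is piecewise linear.

By \eqref{total}, $(T,B(T))$ is now the absolutely convergent sum of the vectors $(x,sx)$ over the faces. The exponential formula for Poisson processes gives, for $u>0$ and $\theta\in\IR$,
\[
\exp\Big\{\int\big(e^{-ux+i\theta sx}-1\big)\,\mu(dx,ds)\Big\}
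=\IE\,e^{-uT+i\theta B(T)}=\frac1{1+u+\theta^2/2}.
\]
Since $\int x\,d\mu=\IE T=1$, we may take the logarithmic derivative in $u$ under the integral sign. This yields
\[
\int e^{-ux+i\theta sx}\,x\,\mu(dx,ds)=\frac1{1+u+\theta^2/2}=\IE\,e^{-uT+i\theta B(T)}.
\]
By uniqueness of transforms, $x\,\mu(dx,ds)$ is the law of $(T,B(T)/T)$. That law has density $e^{-x}\sqrt{x/(2\pi)}\,e^{-xs^2/2}=x\,\nu(x,s)$.
\end{proof}

\begin{remark}\label{avoid}
A short calculation can replace Proposition \ref{ito}. Put $\Phi(q)=\sqrt{a^2+2q}-a$, so that $\IE e^{-qH_k}=e^{-k\eps\Phi(q)}$. By \eqref{product}, the time of the cut has Laplace transform $(1-e^{-\eps\Phi(1)})/(1-e^{-\eps\Phi(1+u)})$. Letting $\eps\to0$,
\[
\IE e^{-u\sigma}=\frac{\Phi(1)}{\Phi(1+u)}
=\exp\Big\{-\int_{-\infty}^a\int_0^\infty(1-e^{-ux})\,\nu(x,s)\,dx\,ds\Big\}.
\]
The last two expressions agree because both tend to $1$ as $a\to-\infty$ and have logarithmic derivative $(2+2u+a^2)^{-1/2}-(2+a^2)^{-1/2}$ in $a$. Now $\sigma=\xi(-\infty,a]$. So $\xi$ and the sum $\sum x\delta_s$ over a Poisson process of intensity $\nu$ give equally distributed masses to each $(-\infty,a]$. Both have independent increments, so they have the same law.
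\end{remark}

\section{Sequential description}\label{seq}

In one step of the \tr\ recursion from $(t,r)$ to $(t',r')$, the value $r'$ is uniform on $(0,r)$, and $z:=r'^2/t'-r'^2/t$ is an independent squared standard normal variable. The transition density is therefore
\[
k(t,r;t',r')=\frac1r\cdot\frac{e^{-z/2}}{\sqrt{2\pi z}}\cdot\frac{r'^2}{t'^2},
\qquad 0<t'<t,\quad 0<r'<r.
\]
The link between the two descriptions is the following identity.

\begin{lemma}\label{step}
Fix $a\ge0$. Under the change of variables $x=t-t'$, $s=a+(r-r')/t$,
\[
g_a(t,r)\,k(t,r;t',r')\,dt\,dr\,dt'\,dr'=\nu(x,s)\,g_s(t',r')\,dx\,ds\,dt'\,dr',
\]
where the new variables range over $x,t',r'>0$ and $s>a$.
\end{lemma}

\begin{proof}
For fixed $(t',r')$ the substitution is a bijection from $\{t>t',r>r'\}$ to $\{x>0,s>a\}$, with $dt\,dr=t\,dx\,ds$. Since $z=r'^2x/(tt')$, the factors in front of the exponentials agree:
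\[
t\cdot\frac r{\sqrt{\pi t^3}}\cdot\frac1r\cdot\frac1{\sqrt{2\pi z}}\cdot\frac{r'^2}{t'^2}
=\frac1{\sqrt{2\pi x}}\cdot\frac{r'}{\sqrt{\pi t'^3}}.
\]
Since $r+at=r'+st$, so do the exponents:
\[
t+\frac{(r+at)^2}{2t}+\frac z2
=t+sr'+\frac{s^2t}2+\frac{r'^2}{2t'}
=\frac x2(2+s^2)+t'+\frac{(r'+st')^2}{2t'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
The pair $(\tau_0,\rho_0)$ has density $g_0$. Applying Lemma \ref{step} $n$ times, with $a$ equal to the current slope, shows that $(L_1,S_1,\dots,L_n,S_n,\tau_n,\rho_n)$ has density
\begin{equation}\label{joint}
\nu(x_1,s_1)\cdots\nu(x_n,s_n)\,g_{s_n}(t,r),\qquad 0<s_1<\dots<s_n.
\end{equation}
Let $m(a)=\iint g_a\le1$ and $\lambda(s)=\int_0^\infty\nu(x,s)\,dx=(2+s^2)^{-1/2}$. Comparing total masses in Lemma \ref{step} gives $m(a)=\int_a^\infty\lambda(s)m(s)\,ds$. As $m(0)=1$, it follows that $m(a)=\exp\{-\int_0^a\lambda\}$. Integrating $t$ and $r$ out of \eqref{joint} thus leaves
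\[
\nu(x_1,s_1)\cdots\nu(x_n,s_n)\exp\Big\{-\int_0^{s_n}\lambda(s)\,ds\Big\},
\]
which is the joint density of the $n$ points of smallest slope of the Poisson process.

For the converse it is enough to check that \eqref{back} recovers the recursion from the pairs \eqref{forth}. Almost surely $\rho_n=\rho_0U_0\cdots U_{n-1}\to0$ and $1/\tau_n\ge(Z_1^2+\dots+Z_n^2)/\rho_0^2\to\infty$. So summing \eqref{forth} gives $\tau_n=\sum_{j>n}L_j$ and
\[
\rho_n=\sum_{i>n}(S_i-S_{i-1})\sum_{j\ge i}L_j=\sum_{j>n}(S_j-S_n)L_j.\qedhere
\]
\end{proof}

The first part of Theorem \ref{sequential} now follows by conditioning. The second part goes back, on the half line, to Groeneboom \cite{gro}. We prove it by resampling the path inside the faces, in the manner of Brownian Gibbs arguments \cite{ch}.

\begin{proof}[Proof of Theorem \ref{sequential}]
All three processes are mixtures of bridges over the final value $r=C(t)$, so it suffices to treat $X$ with law $Q^t_{0,r}$.

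\emph{The recursion.} Take $a=0$. The faces of the minorant of $Y^+$ are the faces of positive slope in Theorem \ref{poisson}. By Theorem \ref{equiv}, their sequence \eqref{back} follows the \tr\ recursion. Condition on $(\tau_0,\rho_0)$, which consists of the length and final value of $Y^+$. By Proposition \ref{split}, for almost every $(t,r)$ the minorant under $Q^t_{0,r}$ has the law of the polygon $P_{t,r}$ whose faces are obtained by \eqref{forth} from the recursion started at $(t,r)$.

This extends to every $(t,r)$ by continuity. Indeed, the law of the minorant is weakly continuous in $(t,r)$. With the $U_n$ and $Z_n^2$ held fixed, each $L_n$ and $S_n$ is continuous in $(t,r)$. So is $P_{t,r}(ut)$ for $0\le u<1$, since locally it depends on only finitely many faces. This proves the first part.

\emph{The excursions.} Fix $n$ and $\eps>0$. For $1\le j\le n$ let $I_j$ be the largest closed interval in $(V_{j-1},V_j)$ with endpoints in $\eps\IZ$. These intervals have positive length once $\eps$ is small. Fix possible values $J_1,\dots,J_n$ of positive length. Let $\mathcal G$ be the $\sigma$-field generated by $X$ off the interiors of the $J_j$, and let $D$ be the largest convex function on $[0,t]$ lying below that part of the path. Then $D\ge C\ge0$. Let $A_J\in\mathcal G$ be the event that the rule defining the $I_j$, applied to $D$, returns the $J_j$. We claim that
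\begin{equation}\label{event}
\{I_j=J_j\text{ for all }j\}=A_J\cap\{X\ge D\text{ on each }J_j\},
\end{equation}
and that $C=D$ on this event. It is enough to see that each side implies $D\le C$. On the right side, $D$ is a convex function below all of $X$. On the left side, the vertices of $C$ lie outside the $J_j$, so $D\le X=C$ at the vertices, and then $D\le C$ along each face by convexity.

Given $\mathcal G$, the Markov property makes the pieces $X|_{J_j}$ independent Brownian bridges conditioned to be nonnegative. On $A_J$ the function $D$ is linear and nonnegative on each $J_j$. So given $\mathcal G$ and the event \eqref{event}, the pieces $(X-C)|_{J_j}$ are again independent Brownian bridges conditioned to be nonnegative. Their end values are positive, since otherwise \eqref{event} has conditional probability zero. Now sum over $J_1,\dots,J_n$, and write $y_j,z_j$ for the values of $X-C$ at the ends of $I_j$. For bounded continuous $F_0,\dots,F_n$ we obtain
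\[
\IE\Big[F_0(C)\prod_{j=1}^nF_j\big((X-C)|_{I_j}\big)\Big]
=\IE\Big[F_0(C)\prod_{j=1}^nQ^{|I_j|}_{y_j,z_j}(F_j)\Big],
\]
both expectations being taken over the event that all the $I_j$ have positive length. As $\eps\to0$, we have $I_j\to[V_{j-1},V_j]$ and $y_j,z_j\to0$. By bounded convergence and the weak continuity of the bridges,
\[
\IE\Big[F_0(C)\prod_{j=1}^nF_j\big((X-C)|_{[V_{j-1},V_j]}\big)\Big]
=\IE\Big[F_0(C)\prod_{j=1}^nQ^{L_j}_{0,0}(F_j)\Big],
\]
which is the second part.
\end{proof}

\section{Consequences}\label{cons}

Our proof of Theorem \ref{equiv} makes no use of Brownian motion. It therefore gives direct proofs of the identities found in \cite[Section 5]{pr} by comparing the two descriptions. The basic example is the following, whose direct proof was set as a challenge in \cite{apru}.

\begin{corollary}[{\cite[Corollary 7 and Theorem 25]{pr}}]
Take independent variables $W,Z,U,R$, with $W$ and $Z$ standard normal, $U$ uniform on $(0,1)$, and $R\ed\sqrt{2\Gamma_1}$. Then
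\[
\frac{W^2+(1-U)^2R^2}{1+U^2R^2/Z^2}
\]
has the law of $Z^2$ and is independent of $(1-U)R/|W|$.
\end{corollary}

\begin{proof}
The pair $\tau_0=W^2/2$, $\rho_0=R\sqrt{\tau_0}$ satisfies \eqref{start}. One step of the recursion driven by $U$ and $Z$ gives
\[
L_1=\frac{W^2/2}{1+U^2R^2/Z^2},\qquad S_1=\frac{\sqrt2\,(1-U)R}{|W|},
\]
so the variable in question is $(2+S_1^2)L_1$. By \eqref{joint}, the density of $L_1$ given $S_1=s$ is proportional to $\nu(\cdot,s)$, and hence is that of $Z^2/(2+s^2)$.
\end{proof}

\end{document}
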